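\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Finite Convergence of Lasserre's Hierarchy along Manifolds of Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lasserre's hierarchy stops after finitely many steps if the minimizers are interior and have positive definite Hessians. We decide when this remains true for a manifold of interior minimizers, with the Hessian positive definite in the normal directions. For nonnegative polynomials of degree $2d$ in $n$ variables it remains true exactly when $n\le 2$, $2d=2$ or $(n,2d)=(3,4)$. For manifolds of dimension $k$ it remains true exactly when $k=0$ or $k=n-1$. In an individual problem the hierarchy stops if and only if the objective, minus its minimum, lies in the square of the ideal of the minimizers. Otherwise the error lies between two geometric sequences.
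\end{abstract}
\maketitle

\section{Introduction}

Putinar's theorem \cite{Put} certifies strict positivity on a compact set by sums of squares, and Lasserre \cite{Las} turned it into a sequence of semidefinite programs for minimizing a polynomial. Let $g_1,\dots,g_m\in\R[x]=\R[x_1,\dots,x_n]$, put $g_0=1$, and define
$$K=\{x\in\R^n\mid g_i(x)\ge0\text{ for all }i\},\qquad
M_r=\Big\{\sum_{i=0}^m\sigma_ig_i\ \Big|\ \sigma_i\text{ is a sum of squares},\ \deg\sigma_ig_i\le 2r\Big\}.$$
We always assume that $M=\bigcup_rM_r$ contains $R-|x|^2$ for some $R>0$. Putinar's theorem states that $M$ then contains every polynomial that is positive on $K$. Hence the numbers
$$f_r=\sup\{\lambda\mid f-\lambda\in M_r\}$$
increase to the minimum of $f$ on $K$. We normalize this minimum to be $0$, and we speak of \emph{finite convergence} if $f_r=0$ for some $r$.

For isolated minimizers, second order conditions guarantee finite convergence. Scheiderer \cite{Sch1} proved this for interior minimizers with positive definite Hessian, Marshall \cite{Mar} extended it to the boundary, and Nie \cite{Nie} deduced that finite convergence is generic. Problems with continuous symmetries or redundant parameters have whole manifolds of minimizers. We ask whether the second order condition is still enough for them.

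\subsection{Round Polynomials.}
Let $f\ge0$ on $K$, and suppose that $Z=\{x\in K\mid f(x)=0\}$ is nonempty. Extending a term used in \cite{Ble} for isolated zeros, we call $f$ \emph{round} on $K$ if:
\begin{itemize}
\item every $g_i$ is positive on $Z$;
\item $Z$ is a smooth submanifold of $\R^n$, possibly with components of different dimensions;
\item at each $z\in Z$ the kernel of the Hessian of $f$ is the tangent space $T_zZ$.
\end{itemize}
This is the Morse--Bott condition for interior minimizers. We do not treat active constraints.

Two earlier results point toward a positive answer. Marteau-Ferey, Bach and Rudi \cite{MBR} showed that the condition yields a sum of squares of smooth functions. Burgdorf, Scheiderer and Schweighofer \cite{BSS} obtained $f\in M$ under further hypotheses on the Zariski closure of $Z$, chiefly that it is a local complete intersection. Their theorem leaves open whether roundness alone suffices. We answer this for every number of variables, every even degree and every dimension of $Z$.

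\begin{theorem}\label{degrees}
Fix $n,d\ge1$. Finite convergence holds for all $K$ and all polynomials of degree $2d$ that are nonnegative on $\R^n$ and round on $K$ if and only if
$$n\le2,\qquad\text{or}\qquad 2d=2,\qquad\text{or}\qquad (n,2d)=(3,4).$$
\end{theorem}

\begin{theorem}\label{dimensions}
Fix $0\le k<n$. Finite convergence holds for all $K$ and all round polynomials whose manifold of minimizers has pure dimension $k$ if and only if $k=0$ or $k=n-1$. For every other $k$ it fails on a ball for some round polynomial whose manifold of minimizers is diffeomorphic to the sphere $S^k$.
\end{theorem}

\subsection{The Ideal of the Minimizers.}
Let $I\subset\R[x]$ be the ideal of polynomials vanishing on $Z$. Let $I^{(2)}$ consist of the polynomials that vanish on $Z$ together with their gradients. A round polynomial belongs to $I^{(2)}$. A certificate requires membership in the ideal $I^2$, which may be smaller, and nothing more is needed.

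\begin{theorem}\label{criterion}
Let $f$ be round on $K$. Finite convergence holds if and only if $f\in I^2$. If $f\notin I^2$, there are constants $0<c_1\le c_2<1$ such that $c_1^r\le -f_r\le c_2^r$ for all large $r$.
\end{theorem}

The ideals $I^2$ and $I^{(2)}$ agree near every point of $K$, and in our examples they differ only at nonreal points. This mechanism is due to Benoist \cite{Ben}, who used it to construct nonnegative polynomials that are not sums of squares in the local ring of a nonreal point. We combine it with Hilbert's method of perturbing a sum of squares by a doubly vanishing polynomial, as developed in \cite{Rez,Ble}. The sufficiency of $f\in I^2$ is close to the theorem of \cite{BSS}, which is proved with pure states. We give a direct proof by gluing Gram matrices.

Section \ref{examples} contains the examples. Section \ref{certificates} proves the criterion, and Section \ref{cases} derives the two classifications. The bounds on the error are proved in Section \ref{rate}.

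\section{Examples}\label{examples}

We use the following observation repeatedly. If $h_1,\dots,h_s$ vanish on a manifold $Z$, the Hessian of $\sum h_j^2$ on $Z$ is $2\sum dh_j\otimes dh_j$. Its kernel is therefore $T_zZ$ exactly when the $dh_j(z)$ span the conormal space of $Z$.

\subsection{Three Circles in $\R^4$.}\label{quartic}
In the variables $x_1,x_2,x_3,y$ put
$$Q=1+y^2+\sum_{j=1}^3(x_j^2-3x_j),\qquad
p=Q^2+x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2,\qquad f=10p+x_1x_2x_3.$$
This is a variant of a quartic of Choi and Lam \cite{CL}. The zero set $Z$ of $p$ consists of the three disjoint circles
$$y^2+(x_j-\tfrac32)^2=\tfrac54,\qquad x_l=0\ \text{ for }l\ne j.$$
On the first circle $x_1\neq0$, so $d(x_1x_2)$, $d(x_1x_3)$ and $dQ$ span the conormal space. The other two circles are symmetric to the first.

We claim that $|x_1x_2x_3|\le5p$ on $\R^4$. Suppose that some $|x_j|$ is at least $1/10$, say for $j=1$. Then
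$$|x_1x_2x_3|=\frac{|x_1x_2|\,|x_1x_3|}{|x_1|}\le5(x_1^2x_2^2+x_1^2x_3^2).$$
Otherwise $Q\ge1/10$ and $|x_1x_2x_3|\le10^{-3}\le Q^2$. This proves the claim, and so $5p\le f\le15p$. Thus $f$ is nonnegative on $\R^4$, and it is round on every $K$ whose defining polynomials are positive on $Z$.

The complexified circles meet at the point $\omega=(0,0,0,i)$. Near $\omega$ the hypersurface $Q=0$ is the graph of a holomorphic function $y=\eta(x_1,x_2,x_3)$. For a polynomial $h$ let $\hat h(x)=h(x,\eta(x))$. If $h\in I$, then $h$ vanishes on the three complex conics. Hence $\hat h$ vanishes on the three coordinate axes and has order at least $2$ at the origin. For $h\in I^2$ the order of $\hat h$ is therefore at least $4$. But
$$\hat f=x_1x_2x_3+10(x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2)$$
has order $3$. We conclude that $f\notin I^2$.

\subsection{Three Ellipses in $\R^3$.}\label{sextic}
We need a version for manifolds of the perturbation lemma \cite[Lemma 3.1]{Rez}.

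\begin{lemma}\label{perturb}
Let $p\ge0$ and $q$ be smooth functions on a compact manifold, possibly with boundary. Suppose that the zero set of $p$ is a disjoint union $Z\cup Z'$ of closed sets, where $Z$ is a submanifold of the interior and the Hessian of $p$ has kernel $T_zZ$ at every $z\in Z$. Suppose that $q$ and $dq$ vanish on $Z$ and that $q>0$ on $Z'$. Then for small $\epsilon>0$ the function $p+\epsilon q$ is nonnegative, its zero set is $Z$, and its Hessian has kernel $T_zZ$ at every $z\in Z$.
\end{lemma}

\begin{proof}
Near $Z$ we have $p\ge c\dist(\cdot,Z)^2$ and $|q|\le C\dist(\cdot,Z)^2$ with $c,C>0$. So $p/2\le p+\epsilon q\le 2p$ on a fixed neighborhood of $Z$ once $\epsilon$ is small. On a fixed neighborhood of $Z'$ we have $q>0$. Outside these two neighborhoods $p$ has a positive lower bound and $q$ is bounded.
\end{proof}

In the variables $u,v,y$ put
$$E=1+y^2+u^2-uv+v^2,\qquad a=E-3v,\quad b=E-3u,\quad c=E-3u-3v,$$
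$$p=(va)^2+(ub)^2+\big(uv(u-v)\big)^2,\qquad q=abc.$$
Let $Z$ be the union of the real curves
$$Z_1=\{b=c=0\},\qquad Z_2=\{a=c=0\},\qquad Z_3=\{a=b=0\}.$$
They lie in the planes $v=0$, $u=0$ and $u=v$, respectively. Each has the equation $y^2+(t-\frac32)^2=\frac54$ in its plane, where $t=u$, $t=v$ and $t=u=v$, respectively. Since $t>0$ on these ellipses, they are disjoint and miss the line $u=v=0$. Two factors of $q$ vanish on each of them, so $q\in I^{(2)}$.

Homogenize $p$ and $q$ with a variable $x_0$, and regard these sextics as functions on $\R\mathbb P^3$ by restricting them to the unit sphere. At a zero of $p$ we have $uv(u-v)=0$. Inspecting the three planes shows that the zero set of $p$ is the union of $Z$ and the projective line $Z'=\{u=v=0\}$. On $Z'$ we have $q=(x_0^2+y^2)^3>0$.

Along each ellipse, the differential of $uv(u-v)$ is a nonzero conormal of its plane. One of $ub$ and $va$ restricts to that plane as $t$ times the equation of the ellipse. Thus the differentials of the three cubics span the conormal space. By Lemma \ref{perturb}, the sextic $f=p+\epsilon q$ is nonnegative on $\R^3$ for small $\epsilon>0$, has zero set $Z$, and is round whenever the $g_i$ are positive on $Z$.

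At $\omega=(0,0,i)$ the functions $a,b,c$ vanish and form a system of holomorphic coordinates. In these coordinates the complexified ellipses are the three axes. Every element of $I$ therefore has order at least $2$ at $\omega$, and every element of $I^2$ has order at least $4$. Since $p\in I^2$ and $abc$ has order $3$, we again have $f\notin I^2$.

\subsection{A Single Sphere.}\label{sphere}
The minimizers need not be disconnected. We use the classical monomial curve $\Gamma=\{(t^3,t^4,t^5)\}$, whose ideal in the coordinates $u,v,w$ is generated by
$$h_1=v^2-uw,\qquad h_2=u^3-vw,\qquad h_3=w^2-u^2v.$$
Substitution shows that
$$q=w^3+uv^3-3u^2vw+u^5$$
vanishes on $\Gamma$ together with its gradient.

Let $k\ge1$. Take coordinates $u,v,y_1,\dots,y_k$ on $\R^{k+2}$ and substitute
$$w=1+y_1^2+\dots+y_k^2+u^2-4u.$$
The real zero set $Z$ of $p=h_1^2+h_2^2+h_3^2$ consists of the points $(t^3,t^4,y)$ with
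\begin{equation}\label{phi}
y_1^2+\dots+y_k^2=\varphi(t),\qquad\varphi(t)=-t^6+t^5+4t^3-1.
\end{equation}
We have $\varphi<0$ for $t\le0$ and $\varphi(1)>0$. By Descartes' rule $\varphi$ has exactly two real roots, both positive and simple. Hence $Z$ is an embedded sphere $S^k$.

The curve $\Gamma$ is smooth where $t\ne0$. The map $(u,v,y)\mapsto(u,v,w)$ is transverse to $\Gamma$ along $Z$: it is a submersion where $y\ne0$, and at $y=0$ transversality means $\varphi'(t)\ne0$. So the $dh_j$ span the conormal space of $Z$. By Lemma \ref{perturb}, $f=p+\epsilon q$ is round on a given ball containing $Z$ in its interior, for small $\epsilon>0$.

The complex hypersurface \eqref{phi} is irreducible and has smooth real points, so its real points are Zariski dense. At the point $\omega$ given by $u=v=0$ and $y=(i,0,\dots,0)$, the functions $u,v,w,y_2,\dots,y_k$ are holomorphic coordinates. In these coordinates every $h\in I$ vanishes on $\Gamma\times\C^{k-1}$. Setting $t=0$ shows that $h$ has no constant term and no linear term in $y_2,\dots,y_k$. Setting $y_2=\dots=y_k=0$ and comparing the coefficients of $t^3,t^4,t^5$ removes the other linear terms. Thus elements of $I^2$ have order at least $4$ at $\omega$. As $q$ has order $3$, we get $f\notin I^2$.

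\section{Certificates for Round Polynomials}\label{certificates}

Throughout this section $f$ is round on $K$. Fix a closed ball $B$ of positive radius on which all $g_i$ are positive. If $\sum\sigma_ig_i$ stays bounded in $M_r$, integration over $B$ bounds the positive semidefinite Gram matrices of the $\sigma_i$. Hence $M_r$ is closed, and finite convergence is equivalent to $f\in M$.

We first show that roundness determines the ideal $I$ near $Z$.

\begin{lemma}\label{local}
Let $Z$ have codimension $c$ at $z$. There are $h_1,\dots,h_c\in I$, with independent differentials at $z$, that generate $I$ in the local ring $\R[x]_z$. In this ring $f$ belongs to $(h_1,\dots,h_c)^2$.
\end{lemma}

\begin{proof}
The partial derivatives of $f$ belong to $I$. The Hessian at $z$ has rank $c$, so $c$ of them have independent differentials. Call these $h_1,\dots,h_c$. Near $z$ their real zero set is a manifold of codimension $c$ containing $Z$, and so it coincides with $Z$.

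Extend the $h_j$ to a system of analytic coordinates. In the ring of convergent power series at $z$, every element of $I$ lies in $(h_1,\dots,h_c)$, and $f$ lies in the square of this ideal. That ring is faithfully flat over $\R[x]_z$, so both memberships hold in $\R[x]_z$.
\end{proof}

We use the matrix version of Putinar's theorem, due to Scherer and Hol \cite{SH}: \emph{a symmetric polynomial matrix that is positive definite on $K$ can be written as $\sum_{i=0}^m g_iA_i^TA_i$, with rectangular polynomial matrices $A_i$.}

\begin{theorem}\label{membership}
A round polynomial $f$ belongs to $M$ if and only if $f\in I^2$.
\end{theorem}

\begin{proof}
If $f=\sum g_iq_{ij}^2$, then every $q_{ij}$ vanishes on $Z$, because the $g_i$ are positive there. Hence $f\in I^2$.

Conversely, let $f\in I^2$, and let $P=(P_1,\dots,P_s)^T$ be a column of generators of $I$. The set $\mathcal G$ of symmetric polynomial matrices $G$ with $P^TGP=f$ is nonempty. We claim that for every $x\in K$ some $G\in\mathcal G$ is positive definite at $x$.

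Call a polynomial vector $a$ a syzygy if $a^TP=0$. Let $W_x\subset\R^s$ be the orthogonal complement of the set of values $a(x)$ of syzygies. For any syzygy $a$ and any $b\in\R^s$, adding $ab^T+ba^T$ preserves $\mathcal G$. In this way we can add to $G(x)$ any symmetric matrix whose quadratic form vanishes on $W_x$. It therefore suffices to show that $G(x)$ is positive definite on $W_x$.

Suppose that $x\notin Z$. Then $f(x)>0$, so $P(x)\ne0$. The values of the syzygies $P_je_l-P_le_j$ span $P(x)^\perp$, and thus $W_x=\R P(x)$. On this line $G(x)$ is positive, since $P(x)^TG(x)P(x)=f(x)$.

Suppose that $x\in Z$, and let $h=(h_1,\dots,h_c)^T$ be as in Lemma \ref{local}. There are polynomial matrices $U,V$ and a polynomial $e$, with $e(x)\neq0$, such that
$$eP=Uh,\qquad h=VP.$$
The rows of $e\,\mathrm{Id}-UV$ are syzygies, so $W_x$ lies in the image of $U(x)$. Differentiating gives $e(x)\,dP(x)=U(x)\,dh(x)$. Since $dh(x)$ is surjective, the image of $U(x)$ equals that of $dP(x)$. A nonzero $w\in W_x$ thus has the form $dP(x)\xi$, and $\xi\notin T_xZ$ because $P$ vanishes on $Z$. Therefore
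$$2\,w^TG(x)w=\xi^T\,\nabla^2f(x)\,\xi>0.$$
This proves the claim.

By compactness there are $G_1,\dots,G_N\in\mathcal G$ and a continuous partition of unity $\psi_1,\dots,\psi_N$ on $K$ such that $\sum\psi_jG_j$ is positive definite on $K$. Approximate the $\psi_j$ uniformly by polynomials whose sum is identically $1$. This gives a single $G\in\mathcal G$ that is positive definite on $K$. Writing $G=\sum g_iA_i^TA_i$, we obtain $f=\sum g_i|A_iP|^2\in M$.
\end{proof}

\begin{cor}\label{gap}
Let $Z$ be the set of minimizers of a round polynomial on $K$. All round polynomials with this set of minimizers have finite convergence if and only if $I^2=I^{(2)}$. If $I^2\ne I^{(2)}$ and $D$ is large, finite convergence fails on a dense open subset of those of degree at most $D$.
\end{cor}

\begin{proof}
Let $f$ be round with minimizers $Z$. As in Lemma \ref{perturb}, each $q\in I^{(2)}$ satisfies $|q|\le Cf$ on $K$ for some $C$. So for $D\ge\deg f$ the round polynomials in question form a nonempty open subset of $I^{(2)}\cap\R[x]_{\le D}$. By Theorem \ref{membership}, finite convergence holds precisely on its intersection with the linear subspace $I^2\cap\R[x]_{\le D}$.
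\end{proof}

\section{The Cases of Finite Convergence}\label{cases}

\begin{lemma}\label{hypersurface}
If $f$ is round and every component of $Z$ has dimension $0$ or $n-1$, then $f\in I^2$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of the isolated points of $Z$. Then $J^2$ is the intersection of the squares of their maximal ideals, so $f\in J^2$. This settles the case of finite $Z$.

Otherwise $n\ge2$, and the rest of $Z$ is a semialgebraic set of pure dimension $n-1$. Its ideal is an intersection of primes of height one, and so it is generated by a squarefree polynomial $h$. Write $f=he$. All partial derivatives of $f$ are divisible by $h$, so $h$ divides every $e\,\partial h/\partial x_j$. As $h$ is squarefree, $h$ divides $e$. Thus $f\in(h^2)$.

At an isolated point $z$, Lemma \ref{local} shows that $I$ generates the maximal ideal of $\R[x]_z$. Since $I\subset(h)$ and $n\ge2$, we must have $h(z)\ne0$. Hence $(h)$ and $J$ are comaximal, and $I^2=(h^2)\cap J^2$.
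\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
For $n\le2$ apply Lemma \ref{hypersurface} and Theorem \ref{membership}. (For stronger results on surfaces see \cite{Sch2}.) A nonnegative quadratic polynomial is a sum of squares.

Let $(n,2d)=(3,4)$. If $Z$ is finite, Lemma \ref{hypersurface} applies. If $Z$ is infinite, the homogenization of $f$ is a nonnegative quaternary quartic with infinitely many real projective zeros. Choi, Lam and Reznick \cite{CLR} proved that every such form is a sum of squares.

In all remaining cases either $n\ge4$ and $2d\ge4$, or $n\ge3$ and $2d\ge6$. Start with the example of Section \ref{quartic} or Section \ref{sextic}, respectively. To raise the degree, multiply it by a power of $2+\Sigma$, where $\Sigma$ is the sum of the squares of its variables. This factor is positive at real points and equals $1$ at $\omega$. It therefore preserves both roundness and the order of vanishing that excluded membership in $I^2$.

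To raise the number of variables, add the squares of the new variables. The result is round on a large ball. It is not in the square of the new ideal, because setting the new variables to zero maps that ideal into the old one. Theorem \ref{membership} now rules out finite convergence.
\end{proof}

These counterexamples work for every system of constraints that are positive on $Z$. In particular, adding all products of the $g_i$ to the constraints does not restore finite convergence.

\begin{proof}[Proof of Theorem \ref{dimensions}]
The cases $k=0$ and $k=n-1$ follow from Lemma \ref{hypersurface} and Theorem \ref{membership}. For $1\le k\le n-2$, take the example of Section \ref{sphere} on a ball centered at the origin and add the squares of $n-k-2$ new variables. As above, the result is round on the ball of the same radius in $\R^n$ and does not belong to $I^2$.
\end{proof}

\section{The Size of the Error}\label{rate}

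We finish the proof of Theorem \ref{criterion}. Let $f$ be round on $K$, with $f\notin I^2$.

\subsection{The Upper Bound.}
The ideal $\{s\in\R[x]\mid sf\in I^2\}$ has no zero on $K$. Indeed, it contains $f$, and it has no zero on $Z$ by Lemma \ref{local}. A small multiple of the sum of the squares of its generators is thus a polynomial $s$ with $sf\in I^2$ and $0<s<1$ on $K$. The product $sf$ is round, so $sf\in M$ by Theorem \ref{membership}.

Put $t=1-s$ and choose $\theta<1$ with $0<t<\theta$ on $K$. Putinar's theorem gives $1+tf\in M$ and $\theta^2-t^2\in M$. For every $N\ge1$,
$$f+\theta^{2N}=\Big(\sum_{j=0}^{2N}t^j\Big)sf+t^{2N}(1+tf)+\Big(\sum_{j=0}^{N-1}\theta^{2(N-1-j)}t^{2j}\Big)(\theta^2-t^2).$$
The three multipliers on the right are nonnegative univariate polynomials in $t$, and hence sums of squares. So $f+\theta^{2N}\in M_{LN}$ for an integer $L$ independent of $N$. This gives $-f_r\le c_2^r$ for some $c_2<1$ and all large $r$.

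\subsection{The Lower Bound.}
Let $X\subset\C^n$ be the Zariski closure of $Z$. Its ideal is $I_\C=I\C[x]$. Since $f\notin I_\C^2$, localization and Krull's intersection theorem give a point $\omega\in X$, with maximal ideal $\m$, and an integer $l$ such that $f\notin I_\C^2+\m^l$. Fix a norm on the finite dimensional algebra $T=\C[x]/\m^l$, and denote images in $T$ by a bar. Choose a linear functional $\Lambda$ on $T$ that vanishes on $\bar I_\C^{\,2}$ and satisfies $\Lambda(\bar f)=1$.

We use two facts from complex analysis.
\begin{enumerate}
\item If $Y$ is an irreducible complex affine variety and $F\subset Y$ is compact and not pluripolar in $Y$, then for each compact $U\subset Y$ there is a constant $C$ such that $\sup_U|h|\le C^{\deg h}\sup_F|h|$ for all polynomials $h$ \cite{Sad}.
\item On a reduced complex space $X$, the map $\mathcal O(X)\to\mathcal O_{X,\omega}/\m^l$ is continuous for uniform convergence on compact sets \cite[Chapter V, \S6]{GR}.
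\end{enumerate}
Each irreducible component of $X$ contains a nonempty open subset of $Z$. By Lemma \ref{local}, this is a totally real submanifold of maximal dimension in the smooth locus of that component, so it is not pluripolar. Thus (1) applies to every component of positive dimension, with $F$ its intersection with $Z$. The components of dimension zero are points of $Z$.

Below, $C>1$ denotes constants independent of $r\ge1$. For every polynomial $h$ of degree at most $r$ we have
\begin{equation}\label{growth}
\|\bar h\|\le C^r\sup_B|h|,\qquad \dist(\bar h,\bar I_\C)\le C^r\sup_Z|h|,
\end{equation}
where $B$ is the ball fixed in Section \ref{certificates}. The first estimate follows from (1) for $Y=\C^n$ and Cauchy's inequalities. The second follows from (1) and (2), because $T/\bar I_\C=\mathcal O_{X,\omega}/\m^l$.

Write $\bar h=a+b$ with $a\in\bar I_\C$ and $\|b\|=\dist(\bar h,\bar I_\C)\le\|\bar h\|$. Then $\bar h^2=a^2+b(2\bar h-b)$ and $\Lambda(\bar g_ia^2)=0$. So \eqref{growth} gives
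\begin{equation}\label{square}
|\Lambda(\bar g_i\bar h^2)|\le C^r\,\sup_Z|h|\,\sup_B|h|.
\end{equation}

Now suppose that $f+\epsilon=\sum g_ih_{ij}^2\in M_r$ with $0<\epsilon\le1$. We may assume that there are at most $\binom{n+r}{n}$ squares for each $i$. All $g_i$ have positive lower bounds on $Z$ and on $B$. Hence $|h_{ij}|\le C\sqrt\epsilon$ on $Z$ and $|h_{ij}|\le C$ on $B$. Applying $\Lambda$ and using \eqref{square}, we obtain
$$|1+\epsilon\Lambda(1)|\le C^r\sqrt\epsilon.$$
After enlarging $C$ this reads $1\le C^r\sqrt\epsilon$. Therefore $-f_r\ge C^{-2r}$, and Theorem \ref{criterion} is proved. \qed

\begin{thebibliography}{MBR}

\bibitem[Ben]{Ben} O. Benoist, \emph{On the bad points of positive semidefinite polynomials}, Math. Z. 300 (2022); arXiv:2103.16134.

\bibitem[Ble]{Ble} G. Blekherman, \emph{Dimensional differences between nonnegative polynomials and sums of squares}, arXiv preprint, 2009.

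\bibitem[BSS]{BSS} S. Burgdorf, C. Scheiderer and M. Schweighofer, \emph{Pure states, nonnegative polynomials and sums of squares}, Comment. Math. Helv. 87 (2012).

\bibitem[CL]{CL} M. D. Choi and T. Y. Lam, \emph{Extremal positive semidefinite forms}, Math. Ann. 231 (1977).

\bibitem[CLR]{CLR} M. D. Choi, T. Y. Lam and B. Reznick, \emph{Real zeros of positive semidefinite forms I}, Math. Z. 171 (1980).

\bibitem[GR]{GR} H. Grauert and R. Remmert, \emph{Theory of Stein Spaces}, Springer, 1979.

\bibitem[Las]{Las} J. B. Lasserre, \emph{Global optimization with polynomials and the problem of moments}, SIAM J. Optim. 11 (2001).

\bibitem[Mar]{Mar} M. Marshall, \emph{Representations of non-negative polynomials having finitely many zeros}, Ann. Fac. Sci. Toulouse Math. 15 (2006).

\bibitem[MBR]{MBR} U. Marteau-Ferey, F. Bach and A. Rudi, \emph{Second order conditions to decompose smooth functions as sums of squares}, SIAM J. Optim. 34 (2024).

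\bibitem[Nie]{Nie} J. Nie, \emph{Optimality conditions and finite convergence of Lasserre's hierarchy}, Math. Program. 146 (2014).

\bibitem[Put]{Put} M. Putinar, \emph{Positive polynomials on compact semi-algebraic sets}, Indiana Univ. Math. J. 42 (1993).

\bibitem[Rez]{Rez} B. Reznick, \emph{On Hilbert's construction of positive polynomials}, arXiv:0707.2156.

\bibitem[Sad]{Sad} A. Sadullaev, \emph{An estimate for polynomials on analytic sets}, Math. USSR-Izv. 20 (1983).

\bibitem[Sch1]{Sch1} C. Scheiderer, \emph{Sums of squares on real algebraic curves}, Math. Z. 245 (2003).

\bibitem[Sch2]{Sch2} C. Scheiderer, \emph{Sums of squares on real algebraic surfaces}, Manuscripta Math. 119 (2006).

\bibitem[SH]{SH} C. W. Scherer and C. W. J. Hol, \emph{Matrix sum-of-squares relaxations for robust semi-definite programs}, Math. Program. 107 (2006).

\end{thebibliography}
\end{document}
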